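\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\SB}{\mathrm{sb}}
\newcommand{\HG}{\mathrm{hg}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\title[Quaternion and dihedral skew braces]{On the number of quaternion and dihedral skew braces and Hopf--Galois structures of arbitrary type}
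\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the finite skew braces whose multiplicative group is generalised quaternion or dihedral, with no restriction on the order or on the additive group. We obtain closed formulae for their number, and for the total number of Hopf--Galois structures on a Galois extension with such a Galois group. This removes the abelian hypothesis from the theorems of Byott and Ferri and answers a question of Vendramin.
\end{abstract}

\maketitle

\section{Introduction}

Rump's braces \cite{Ru07} encode the non-degenerate involutive set-theoretical solutions of the Yang--Baxter equation. The skew braces of Guarnieri and Vendramin \cite{GV} play the same part for solutions which need not be involutive. They also account for all Hopf--Galois structures on Galois field extensions.

\begin{definition}
A \emph{skew brace} $(B,\cdot,\circ)$ is a set $B$ with two group operations such that
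\[ a\circ(b\cdot c)=(a\circ b)\cdot a^{-1}\cdot(a\circ c)\quad\text{for all } a,b,c\in B, \]
where $a^{-1}$ is the inverse for $\cdot$. We call $(B,\cdot)$ the \emph{additive} group and $(B,\circ)$ the \emph{multiplicative} group. A \emph{brace} is a skew brace whose additive group is abelian.
\end{definition}

It was conjectured in \cite{GV} that, for $m\geq3$, the number of braces with generalised quaternion multiplicative group of order $4m$ is $2$, $6$, $9$ or $7$, according as the $2$-part of $m$ is $1$, $2$, $4$ or larger. Rump \cite{Ru20} settled the orders $2^n\geq32$, and Byott and Ferri \cite{BF} proved the whole conjecture. They also counted dihedral braces, and Hopf--Galois structures of abelian type on quaternion and dihedral extensions. The conjecture is a special case of the following problem, which for quaternion groups was raised by Vendramin \cite{Ve}.

\begin{problem}\label{problem}
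Classify all skew braces whose multiplicative group is a finite generalised quaternion or dihedral group.
\end{problem}

The results known to us on non-abelian additive groups restrict either the order or the additive group. Order $8$ is treated in \cite{NZ}, squarefree orders in \cite{AB1,AB2}, and order $4p$ in \cite{CCD}. Arvind and Panja \cite{AP1,AP2} study the groups $C_m\rtimes C_2$ with $m$ odd. When both groups are dihedral, Kohl \cite{Ko20} counts the Hopf--Galois structures, and Koch and Truman \cite{KT26} classify the skew braces. Li, Wu and Gong \cite{LWG} classify skew braces with additive group $C_{p^n}\rtimes C_p$; their lists overlap with ours for four of the eleven additive groups in Table \ref{table:types}. For cyclic multiplicative groups, see \cite{By07,Ts}.

In this paper we solve Problem \ref{problem} for every order (Theorem \ref{thm:braces}), and count the Hopf--Galois structures of all types (Theorem \ref{thm:HGS}). For instance, let $G$ be quaternion or dihedral of order $2^ns$, where $n\geq6$ and $s$ is odd with $\omega$ distinct prime factors. Then there are exactly
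\[ 72\cdot7^{\omega}+29\cdot3^{\omega} \]
skew braces with multiplicative group $G$, of which $7$ are braces. When $s=1$, a Galois extension with group $G$ has $105\cdot2^{n-2}+32$ Hopf--Galois structures.

We recall how the two counting problems are related. By a \emph{structure} on a finite group $(G,\circ)$ we mean an operation $\cdot$ for which $(G,\cdot,\circ)$ is a skew brace. We write $N=(G,\cdot)$. The number $\SB(G)$ of skew braces with multiplicative group $G$, up to isomorphism, is the number of $\Aut(G)$-orbits of structures. The Hopf--Galois structures on a Galois extension with group $G$ are in bijection with the structures on $G$, the type being $N$; this is the form given in \cite{ST} to the theorem of Greither and Pareigis \cite{GP}. We denote their number by $\HG(G)$.

Let $(a,\beta)\in\Hol(N)=N\rtimes\Aut(N)$ act on $N$ by $g\mapsto a\beta(g)$. A structure gives a homomorphism $\lambda:G\to\Aut(N)$ with $a\circ b=a\lambda_a(b)$, and $a\mapsto(a,\lambda_a)$ is a regular action of $G$ on $N$. Conversely, a regular action $G\to\Hol(N)$ on any group $N$ gives a structure, by transport along $g\mapsto g(1)$. Two such actions give the same structure exactly when they correspond under an isomorphism of the groups $N$ (see \cite[\S4]{GV}).

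Like \cite{BF}, we treat $2$-groups first and then add the odd part. However, we do not examine the candidates for $N$ one at a time. We show that there is always a large cyclic ideal, and then find $N$ and the action together by solving congruences. For general orders, $N$ has a cyclic normal $2$-complement except in one family, which comes from $A_4$. No computer calculation is used.

\section{Preliminary results on quaternion and dihedral skew braces}

\begin{notation}
Let $n\geq1$, let $s$ be odd, and let $\eps\in\{0,1\}$, with $\eps=0$ if $n=1$. The group $(G,\circ)$ has order $2^ns$. It has a cyclic subgroup $C$ of index $2$, generated by $x$, and $z$ is the involution in $C$ (if $n\geq2$). The elements outside $C$ are called \emph{reflections}. They invert $C$ and have square $z^\eps$. Thus $G=D_{2^ns}$ if $\eps=0$, and $G=Q_{2^ns}$ if $\eps=1$; we allow $D_2=C_2$, $D_4=C_2\times C_2$ and $Q_4=C_4$.

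Let $\sigma:G\to\{\pm1\}$ be the character with kernel $C$. Let $U$ and $K$ be the subgroups of $C$ generated by $x^{\circ2}$ and $x^{\circ4}$, and let $S$ be its subgroup of order $s$. Then $S\subseteq U=G'$. Products and powers written without $\circ$ are taken in $N$.
\end{notation}

Fix a structure on $G$. A subgroup of $N$ is \emph{invariant} if it is normal in $N$ and stable under every $\lambda_g$. It is then also a subgroup of $G$, and it is an \emph{ideal} if it is normal in $G$. This is automatic if it has index $2$ or lies in $C$. A structure passes to the quotient by any ideal. If $T\subseteq A$ are invariant, then $(A,\circ)$ acts transitively on $A/T$ by affine maps, and the stabiliser of the identity is $T$.

We start with a standard observation; compare \cite[\S2]{BF}.

\begin{lemma}\label{lem:cycle}
Let $\alpha\in\GL_d(\F_p)$ have $p$-power order and let $k\geq1$. If the cycle of $v\mapsto\alpha v+c$ through $0$ has length at least $p^k$, then $(\alpha-1)^{p^{k-1}-1}\neq0$. In particular $p^{k-1}\leq d$.
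\end{lemma}
\begin{proof}
The $p^{k-1}$-th iterate sends $0$ to $(\alpha-1)^{p^{k-1}-1}c$, and $(\alpha-1)^d=0$.
\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $T\subseteq A$ be invariant, with $A/T$ a $p$-group. If some $g\in A\cap U$ permutes $A/T$ transitively, then $A/T$ is cyclic. In particular, an invariant $p$-subgroup contained in $U$ is cyclic.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:cycle} to the Frattini quotient $V$ of $A/T$. If $|V|>p$, then $|V|=4$ and $\lambda_g$ acts on $V$ as an involution. But $g$ is a square in $G$, and no involution in $\GL_2(\F_2)$ is a square.
\end{proof}

\begin{lemma}\label{lem:theta}
Let $A\subseteq U$ be an invariant cyclic subgroup of $N$. Then the two operations agree on $A$. Define $\mu,\nu:G\to(\Z/|A|\Z)^\times$ by $aka^{-1}=k^{\mu(a)}$ and $\lambda_a(k)=k^{\nu(a)}$ for $k\in A$, and put $\theta=\mu\nu\sigma$. Then $\mu$ is $\lambda$-invariant, hence a homomorphism for both operations, and
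\begin{equation}\label{eq:theta}
k\circ a=k^{\theta(a)}a,\qquad \lambda_k(a)=k^{\theta(a)-1}a\qquad(k\in A,\ a\in G).
\end{equation}
\end{lemma}
\begin{proof}
As $\Aut(A)$ is abelian, $\nu$ is trivial on $U=G'$ and $\mu(\lambda_g(a))=\mu(a)$. Finally, $k\circ a=a\circ k^{\sigma(a)}=ak^{\nu(a)\sigma(a)}$.
\end{proof}

\section{Strategy for the $2$-power case}

From here to the end of \S\ref{sec:nonideal} we assume $s=1$ and $n\geq3$, and put $M=|U|=2^{n-2}$. Let $F$ be the invariant subgroup consisting of the central elements of $N$ fixed by every $\lambda_g$. As $N\rtimes G$ is a $2$-group, $F\neq1$. If $z\in F$, then $\{1,z\}$ is an ideal, and $\lambda_z=1$ because $z\circ a=a\circ z=az=za$.

\begin{lemma}\label{lem:z}
Suppose that $z\notin F$. Then $G=D_8$, the group $N$ is abelian, and $F=\{1,f\}$ for a reflection $f$. Moreover, $H=\{1,f,z,fz\}$ is an ideal with additive group $C_2\times C_2$, and $\lambda_g$ acts trivially on $H$ if and only if $g\in H$.
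\end{lemma}
\begin{proof}
The subgroup $F$ of $G$ meets $C$ trivially, so $G$ is dihedral and $F=\{1,f\}$. Choose an invariant subgroup $H\supseteq F$ of index $2$. Then $U\subseteq H$, and $U$ acts regularly on $H/F$. By Lemma \ref{lem:cyclic}, $H/F$ is cyclic, so $H$ is abelian. If $H$ were cyclic, $\lambda(U)$ would act trivially on it, and $z$ and $f$ would be two involutions in $H$. Hence $H=\langle c\rangle\times F$ with $c$ of order $M$. The invariant subgroup $\langle c^2\rangle$ meets $F$ trivially, so it is trivial. Thus $M=2$.

Now $x$ acts on $N/F$ as a $4$-cycle. If $N$ were non-abelian, it would be dihedral with centre $F$. Then $\lambda(G)$, which preserves $H$ and the cyclic subgroup of order $4$, would act trivially on $N/F\cong C_2\times C_2$, and $x$ would act as a translation. This is impossible.

Finally, $\lambda(G)$ acts on $H$ through a group of order at most $2$. So $\lambda_z$ acts trivially, and $f\circ z=z\circ f=fz$ shows that $\lambda_f$ does too. The action is non-trivial since $z\notin F$.
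\end{proof}

\begin{corollary}\label{cor:K}
The subgroup $K$ is an ideal. Either $U$ is an ideal, or the structure on $G/K\cong D_8$ is as in Lemma \ref{lem:z}, and these cases are exclusive.
\end{corollary}
\begin{proof}
While $n\geq4$ we may factor out the ideal $\{1,z\}$. This reduces us to $n=3$, where $K=1$, and $U$ is an ideal if and only if $z\in F$.
\end{proof}

A \emph{marking} is a pair $(y,w)$ of reflections generating $G$. We put $u=(y\circ w)^{\circ2}$, a generator of $U$. The group $\cA$ of automorphisms of $G$ preserving $C$ acts simply transitively on the $2M^2$ markings, and $\cA=\Aut(G)$ unless $G=Q_8$. Let $\cA^+$ be the subgroup of index $2$ acting trivially on $G/U$. It changes $(y,w)$ into the markings $(y\circ u^{\circ k},w\circ u^{\circ l})$; the other coset contains the \emph{swap} $y\leftrightarrow w$.

We fix a marking and describe each structure by parameters which can be read off from it. Applying an element of $\cA$ to a structure then amounts to recomputing the parameters for another marking. We call an $\cA$-orbit of structures a \emph{class}.

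\begin{lemma}\label{lem:recognise}
Let $N$ be a group of order $4M$ with a normal cyclic subgroup $\langle u\rangle$ of order $M$, and let $z=u^{M/2}$. Let $Y=(a,\beta)$ and $W=(b,\gamma)$ lie in $\Hol(N)$, where $\beta$ and $\gamma$ preserve $\langle u\rangle$. Then $y\mapsto Y$, $w\mapsto W$ defines a structure with $u=(y\circ w)^{\circ2}$ if and only if $\langle Y,W\rangle$ is transitive on $N/\langle u\rangle$ and
\[ \beta^2=\gamma^2=(\beta\gamma)^M=1,\quad a\beta(a)=b\gamma(b)=z^\eps,\quad (YW)^2(1)=u. \]
\end{lemma}
\begin{proof}
The conditions are necessary because $z\in F$. Conversely, they imply that $(\beta\gamma)^2$ fixes $u$, so $(YW)^{2k}(1)=u^k$. Hence $\langle Y,W\rangle$ is transitive on $N$. Also $(YW)^M$ is the central involution $(z,1)$, and $Y^2=W^2=(z^\eps,1)$. So $\langle Y,W\rangle$ is a quotient of $G$, and it is regular by comparison of orders.
\end{proof}

In \S\S\ref{sec:klein}--\ref{sec:C4} the subgroup $U$ is an ideal, so Lemmas \ref{lem:cyclic} and \ref{lem:theta} apply to it. There we write $a=y$, $b=w$, $\beta=\lambda_y$, $\gamma=\lambda_w$ and $h=M/2$. We abbreviate $\mu(y),\nu(y),\mu(w),\nu(w)$ to $\mu,\nu,\mu',\nu'$. These four numbers have square $1$ and are unchanged by $\cA^+$. Equations between exponents of $u$ are read in $\Z/M\Z$.

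\section{On the number of structures with $N/U\cong C_2\times C_2$}\label{sec:klein}

The two operations agree on $G/U$, so we can write
\begin{gather*}
a^2=u^i,\qquad b^2=u^j,\qquad bab^{-1}=u^ta,\\
\beta(a)=a^{-1}z^\eps,\quad\beta(b)=u^cb,\quad\gamma(a)=u^da,\quad\gamma(b)=b^{-1}z^\eps.
\end{gather*}
Building $N$ by two cyclic extensions, we see that it has order $4M$ if and only if
\begin{equation}\label{eq:A}
(\mu-1)i=(\mu'-1)j=0,\quad(1+\mu)t=(\mu'-1)i,\quad(1+\mu')t=(1-\mu)j.
\end{equation}
For odd $\rho$, the assignment $u\mapsto u^\rho$, $a\mapsto u^ka$, $b\mapsto u^lb$ is an automorphism if and only if
\begin{gather*}
(1+\mu)k=(\rho-1)i,\qquad(1+\mu')l=(\rho-1)j,\\
(\mu'-1)k+(1-\mu)l=(\rho-1)t.
\end{gather*}
Given \eqref{eq:A}, the maps $\beta$ and $\gamma$ are therefore automorphisms of square $1$ if and only if
\begin{align}
&(1+\nu)i=(1+\nu)c=0,\quad(1+\mu')c=(\nu-1)j,\quad(1-\mu)c=(\nu+\mu)t,\label{eq:B}\\
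&(1+\nu')j=(1+\nu')d=0,\quad(1+\mu)d=(\nu'-1)i,\quad(\mu'-1)d=(\nu'+\mu')t.\label{eq:C}
\end{align}
We have $YW(1)=u^{\mu c}ab$ and $WYW(1)=u^{\mu\mu'\nu'c+\mu'd+t}az^\eps$. So $(YW)^2(1)=u$ becomes
\begin{equation}\label{eq:D}
\mu\mu'\nu'c+\mu'd+t=\mu\nu.
\end{equation}
The map $(\beta\gamma)^2$ fixes $u$ and multiplies $a$ and $b$ by even powers of $u$, so $(\beta\gamma)^M=1$ is automatic. By Lemma \ref{lem:recognise}, the structures correspond bijectively to the solutions of \eqref{eq:A}--\eqref{eq:D}. The swap inverts $u$, fixes $t$, and exchanges $(\mu,\nu,i,c)$ with $(\mu',\nu',-j,-d)$.

\begin{lemma}\label{lem:families}
For $M\geq4$, the solutions are the following, together with the images of family {\rm(II)} under the swap.
\begin{itemize}
\item[(I)] $\mu=\mu'=1$, $\nu=\nu'=-1$, $2t=2(c+j)=2(d+i)=0$, and $c=1+d+t$.
\item[(II)] $\mu=1$, $\mu'=\nu=-1$, $2j=2(t+i)=0$, $2d=(\nu'-1)i$, and $c=\nu'(1+t-d)$. Here $\nu'^2=1$, and $\nu'=\pm1$ if $i$ is odd.
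\item[(III)] $\mu=\mu'=-1$, $\nu=\nu'=\pm1$, $2i=2j=0$, $2c=-2d=(\nu-1)t$, and $\nu c-d+t=-\nu$.
\end{itemize}
For $M=2$, the only condition is $c+d+t=1$.
\end{lemma}
\begin{proof}
The case $M=2$ is clear, so let $M\geq4$. By \eqref{eq:D}, $c+d+t$ is odd.

Suppose $t$ is even. After a swap, $c$ is odd. Then \eqref{eq:B} gives $\nu=-1$, next $(1-\mu)(c+t)=0$, so $\mu=1$, and finally $(1+\mu')c=-2j$. If $j$ is odd, then $\mu'=1$ and $\nu'=-1$, as in (I). If $j$ is even, then $\mu'\equiv-1\pmod4$. So $2j=0$ by \eqref{eq:A}, and $\mu'=-1$, as in (II).

Suppose $t$ is odd. If $i$ is odd, then $\mu=1$, $\nu=-1$ and $(1+\mu')t=0$, as in (II). The case of odd $j$ is symmetric. If $i$ and $j$ are even, \eqref{eq:A} gives successively $\mu\equiv\mu'\equiv-1\pmod4$, $2i=2j=0$ and $\mu=\mu'=-1$, as in (III).

It remains to substitute these values. In (II), the equation $2d=(\nu'-1)i$ turns $(1+\nu')d=0$ into $i(\nu'^2-1)/2=0$. This is automatic for even $i$, and means $\nu'=\pm1$ for odd $i$. In (III) the same argument gives $\nu,\nu'\in\{\pm1\}$, and then $\nu=\nu'$ because $c+d$ is even. The other equations reduce directly to those listed.
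\end{proof}

\begin{prop}\label{prop:klein}
Let $E_1$ be the number of structures for which $U$ is an ideal and $N/U\cong C_2\times C_2$. Let $k^+$ be the number of their $\cA^+$-orbits, and $k^0$ the number of these orbits fixed by the swap. Then $(E_1,k^+,k^0)$ is $(16,16,4)$ for $n=3$, it is $(192,112,8)$ for $n=4$, and it is $(56M+32,144,8)$ for $n\geq5$.
\end{prop}
\begin{proof}
For the marking $(y\circ u^k,w\circ u^l)$, the new data are
\[ a_*=au^{\nu k},\quad b_*=bu^{\nu'l},\quad u_*=u^{1+2(l-k)},\quad\beta_*=\beta\lambda_u^k,\quad\gamma_*=\gamma\lambda_u^l. \]
By \eqref{eq:theta}, $\lambda_u(a)=u^{-\mu\nu-1}a$ and $\lambda_u(b)=u^{-\mu'\nu'-1}b$. First let $M\geq4$.

In (I), exactly one of $i,j$ is even, and the swap changes which. Let $i$ be even. There are $4M$ such solutions, given by $i$ and the three elements $bab^{-1}a^{-1}$, $b\beta(b)$, $a\gamma(a)$ of $\langle z\rangle$. These elements are unchanged by $\cA^+$, since $\lambda_u=1$ and $U$ is central and inverted by $\beta$ and $\gamma$. As $a_*^2=u^{i-2k}$, we can arrange $i=0$. So there are $8$ orbits with $i$ even.

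In (II), let $r$ be the number of square roots of $1$ modulo $M$. Thus $r=2$ for $M=4$, and $r=4$ otherwise. There are $8r$ solutions for each even $i$ and $16$ for each odd $i$, making $4(r+2)M$. The parity of $i$ is unchanged by $\cA^+$, and we can arrange $i=0$ (take $2k=i$) or $i=1$ (take $k=0$ and $1+2l=i$). The solution is then specified by $i$, $\nu'$ and the three arbitrary elements
\[ b^2,\qquad bab^{-1}a,\qquad\gamma(a)a^{-\nu'} \]
of $\langle z\rangle$, where $\nu'$ is read as the integer $\pm1$ if $i=1$. In any other marking with the same $i$, the element $a_*$ lies in $\{a,az\}$ if $i=0$, and is an odd power of $a$ if $i=1$. Also $b_*^2=b^2$, and $b_*,\gamma_*$ act on the abelian group $\langle a,u\rangle$ as $b,\gamma$ do. So the three elements are unchanged, and there are $8(r+2)$ orbits.

In (III) with $\nu=1$, there are $16$ solutions, given by $i,j,c,d\in\{0,h\}$. Here $\lambda_u=1$, and the elements $a^2$, $b^2$, $\beta(b)b^{-1}$, $\gamma(a)a^{-1}$ are unchanged by $\cA^+$. So each solution is an orbit, and the swap fixes the four with $i=j$ and $c=d$. Passing to the opposite group of $N$ (see \cite{KT20}) commutes with $\cA$ and replaces $\nu$ by $\mu\nu$. The same counts therefore hold for $\nu=-1$.

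In total, $E_1=8M+8(r+2)M+32$, $k^+=16+16(r+2)+32$ and $k^0=8$. For $M=2$ there are $16$ solutions, given by $i,j,c,d$, and they behave as in (III) with $\nu=1$.
\end{proof}

\section{On the number of structures with $N/U\cong C_4$}\label{sec:C4}

Since $G/U$ has exponent $2$, the map $\lambda_g$ inverts $N/U$ if $g$ generates $N/U$, and acts trivially on it otherwise. Family (IV) consists of the structures in which both $y$ and $w$ generate $N/U$. Family (V) consists of those in which only one does.

\begin{prop}\label{prop:IV}
Family {\rm(IV)} is a single class of $M$ structures, with $N$ cyclic.
\end{prop}
\begin{proof}
We have $b=u^ka^{-1}$ for some $k$. Modulo $\langle u^2\rangle$, the element $u$ is central and fixed by $\lambda$, so $\gamma(a)\equiv a^{-1}z^\eps=\beta(a)$. Thus $YW$ is congruent to the translation by $u^ka^2z^\eps$, and $u\equiv a^4$. Hence $N$ is cyclic, generated by $a$ and also by $b$. Both $\beta$ and $\gamma$ must be $g\mapsto g^{-1+2M\eps}$. Conversely, each of the $M$ choices $b=a^{4l-1}$ satisfies Lemma \ref{lem:recognise} with $u=a^2b^{-2}$. All give the same subgroup of $\Hol(N)$, with the same subgroup $C$.
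\end{proof}

\begin{prop}\label{prop:V}
The classes in family {\rm(V)} correspond to the pairs $(\mu,\nu)$ with $\mu^2=\nu^2=1$ and $(1+\mu)(1+\nu)=0$. There are $1$, $4$ or $12$ of these, according as $n=3$, $n=4$ or $n\geq5$. Each class contains $2M$ structures.
\end{prop}
\begin{proof}
After a swap, $a$ generates $N/U$. Write
\[ a^4=u^i,\quad b=u^ka^2,\quad\beta(a)=a^{-1}z^\eps,\quad\gamma(a)=u^da. \]
The group $N$ exists, and $\beta,\gamma$ are automorphisms of square $1$, if and only if
\[ (\mu-1)i=(1+\nu)i=(1+\nu')d=0,\qquad2(1+\mu)d=(\nu'-1)i. \]
We compute $YW(1)=u^{\mu\nu k}a^{-1}$ and $WYW(1)=u^{(1+\mu\nu\nu')k-\mu d}a$. So $b\gamma(b)=z^\eps$ and $(YW)^2(1)=u$ become
\[ (1+\nu')k+(1+\mu)d+i=\eps h,\qquad(\mu\nu+\nu')k-\nu d+\eps h=1. \]
Also $(\beta\gamma)^2(a)=u^{-(1+\mu\nu\nu')d}a$ up to the choice of an even exponent, and $(\beta\gamma)^2$ fixes $u$; once $\nu'=-1$ is known, this exponent is $-(1+\mu\nu)d$, so $(\beta\gamma)^M=1$.

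If $M\geq4$ then $d$ is odd, so $\nu'=-1$; for $M=2$ this holds trivially. Now $k,\mu,\nu$ determine $d$, and then
\begin{equation}\label{eq:Vi}
i=\eps h-(1+\mu)d.
\end{equation}
The only condition left is $(1+\mu)(1+\nu)=0$. It always holds if $M\leq4$, and for $M\geq8$ it excludes the four pairs with $\mu\equiv\nu\equiv1\pmod4$. Finally, replacing $w$ by $w\circ u^k=a^2$ makes $k=0$.
\end{proof}

\section{On the number of structures for which $U$ is not an ideal}\label{sec:nonideal}

These structures form family (VI). Put $L=|K|=M/2$. By Corollary \ref{cor:K}, the quotient by $K$ is as in Lemma \ref{lem:z}. Let $H$ be the preimage of its ideal of order $4$. Choose the marking so that $y$ maps to the distinguished reflection, and set
\[ f=y,\quad a=w,\quad g=w^{\circ-1}\circ y\circ w,\quad\beta=\lambda_f,\quad\gamma=\lambda_a,\quad\beta'=\lambda_g=\gamma\beta\gamma. \]
Let $\kappa$ be conjugation by $a$ on $H$. Then $H/K=\{1,f,g,fg\}$. The maps $\beta$ and $\kappa$ act trivially on this group, and $\gamma$ interchanges $g$ and $fg$. As $\gamma(a)=a^{-1}z^\eps$, the map $\gamma$ inverts $a^2$, so $a^2\in f^\delta K$ with $\delta\in\{0,1\}$. The relation $y\circ w=w\circ g$ reads
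\begin{equation}\label{eq:k}
\beta(a)=ka,\qquad\text{where } k=f^{-1}\kappa\gamma(g)\in gK.
\end{equation}
We again write $Y=(f,\beta)$ and $W=(a,\gamma)$.

If $L=1$, then $G=D_8$ and everything is determined by $f$ and $\delta$. Both values of $\delta$ occur. Indeed, $Y^2=W^2=1$ and $(\beta\gamma)^4=1$, the cycle of $YW$ through $1$ is $(1,fga,fg,fa)$, and $Y(1)=f$ lies outside it. There are four choices for $f$, so we get $8$ structures in two classes.

Now let $L\geq2$, so that $z\in F$. The ideal $K$ is cyclic by Lemma \ref{lem:cyclic}, with generator $v=(f\circ g)^{\circ2}$.

\begin{lemma}\label{lem:H}
The group $H$ is abelian, and exactly two elements of $fK$ have square $1$ in $N$. If $f$ is one of them, then
\begin{equation}\label{eq:H}
f^2=1,\quad g^2=v^{-1}z^\eps,\quad\beta(f)=fz^\eps,\quad\beta(g)=g^{-1},\quad\beta(v)=v^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
The conjugation character of $K$ is $\lambda$-invariant. Since $\gamma(g)\in fgK$ and $\beta(a)\in gaK$, it is trivial on $f$ and $g$. So $K$ is central in $H$. Apply Lemma \ref{lem:families} to $H$ with the marking $(f,g)$. Either $L=2$ or we are in family (I). In both cases $\beta$ and $\beta'$ invert $K$, and
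\[ f^2=v^i,\quad g^2=v^{i-1}z^{c+d+t},\quad gf=z^tfg,\quad g\beta(g)=z^c,\quad f\beta'(f)=z^d \]
for some $i$ and some $c,d,t\in\{0,1\}$.

From $\beta^2(a)=a$ we get $\beta(k)k=1$, so $c=0$. Evaluating $\gamma\beta=\beta'\gamma$ at $f$ gives $d=\eps$. Evaluating it at $g$ then gives $(fg)^{-1}=f^{-1}g^{-1}$, so $t=0$. Comparing $\gamma(g)^2$ with $\gamma(g^2)$ modulo $\langle v^2\rangle$ shows that $i$ is even. Finally, $(fv^l)^2=v^{i+2l}$.
\end{proof}

Call the marking \emph{normal} if in addition $f^2=1$. Each structure has $2M$ normal markings among the $2M^2$. Hence the size of family (VI) is $M$ times the number of structures for which a given marking is normal.

Let $R$ be a set of representatives for the square roots of $1$ modulo $L$. We take $\{1\}$ for $L=2$, $\{\pm1\}$ for $L=4$, and $\{\pm1,\pm1+L/2\}$ for $L\geq8$.

\begin{lemma}\label{lem:VI}
The structures for which a given marking is normal correspond bijectively to the choices of $\delta,m,j\in\{0,1\}$ and $\rho\in R$, with $\rho=\pm1$ if $\delta=1$. They are given by \eqref{eq:k}, \eqref{eq:H} and
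\begin{gather*}
a^2=z^mf^\delta,\quad\kappa(f)=f,\quad\kappa(g)=g^{-1}z^{\eps\delta},\quad\kappa(v)=v^{-1},\\
\gamma(g)=z^jfg^\rho,\quad\gamma(f)=fz^{(\rho^2-1)/L},\quad\gamma(v)=v^\rho,\quad\gamma(a)=a^{-1}z^\eps.
\end{gather*}
\end{lemma}
\begin{proof}
On the abelian group $H$, the maps $\kappa$ and $\gamma$ commute and have square $1$. Moreover
\begin{equation}\label{eq:ext}
\kappa(a^2)=a^2,\qquad\gamma(a^2)=a^{-2},\qquad\beta(a^2)=k\kappa(k)a^2.
\end{equation}

Suppose $(L,\eps)\neq(2,1)$. Then $H=\langle f\rangle\times\langle g\rangle$, with $K=\langle g^2\rangle$ and $z=g^L$. Write
\[ \kappa(g)=g^\alpha,\quad\gamma(g)=fg^\tau,\quad\gamma(f)=fz^\iota,\quad a^2=g^{2e}f^\delta, \]
with exponents of $g$ taken modulo $2L$. Then $\alpha^2=1$ and $\tau^2=1+\iota L$. The equation $\kappa\gamma(g)=\gamma\kappa(g)$ gives $\kappa(f)=f$, so $k=g^{\alpha\tau}$. The last equation of \eqref{eq:ext} becomes $\tau(1+\alpha)=\eps\delta L-4e$. Since $4\mid\eps L$, we have $\alpha\equiv-1\pmod4$. The first equation of \eqref{eq:ext} now gives $4e=0$, so $\alpha=-1+\eps\delta L$. The second gives $\iota\delta=0$. Writing $\tau=\rho+jL$, we obtain the stated form.

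If $(L,\eps)=(2,1)$, then $H$ is elementary abelian with basis $f,g,z$. The equations $\gamma^2(g)=g$ and $\kappa\gamma(g)=\gamma\kappa(g)$ give $\gamma(f)=\kappa(f)=f$. The last equation of \eqref{eq:ext} gives $g\kappa(g)=z^\delta$. This is again the stated form.

Conversely, the formulae define commuting automorphisms $\kappa,\gamma$ of $H$ of square $1$. They satisfy \eqref{eq:ext}, and $\beta$ commutes with $\kappa$. So the extension $N=H\langle a\rangle$ exists, and $\beta,\gamma$ extend to it with square $1$. We have $Y^2=W^2=(z^\eps,1)$. The automorphism $\psi=(\beta\gamma)^2$ fixes $f$ and $v$, sends $g$ to $gz^\eps$, and multiplies $a$ by an element of $fK$. Hence $\psi^L=1$. By \eqref{eq:k}, the element $Y'=W^{-1}YW$ sends $1$ to $g$, so
\[ (YW)^4=(YY')^2=(fg^{-1},\psi)^2=(v,\psi^2). \]
Thus $(YW)^{2L}=(z,1)$, and $\langle Y,W\rangle$ is a quotient of $G$. The orbit of $1$ contains $K$, and the action on $N/K$ is the transitive one found for $L=1$. So the action is regular, and $U$ is not an ideal.
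\end{proof}

\begin{prop}\label{prop:VI}
Family {\rm(VI)} is empty for $Q_8$. It has $2$ classes for $D_8$, and $4$, $8$ or $12$ classes according as $n=4$, $n=5$ or $n\geq6$. Each class contains $2M$ structures.
\end{prop}
\begin{proof}
We may assume $L\geq2$. The normal markings arise from one of them by the changes $y\mapsto y\circ z$ and $w\mapsto w\circ u^{\circ l}$. Neither affects $\delta$ or $\rho$.

The first change replaces $f,g$ by $fz,gz$, and so $(m,j)$ by $(m+\delta,j+1)$. The second replaces $a$ by an element of $ag^lK$, replaces $g$ by an element of $gK$, and replaces $\gamma$ by $\gamma\psi^l$. By the formulae for $\kappa$, $\gamma$ and $\psi$, it changes $(m,j)$ to $(m+\eps\delta l,j+\eps l)$. Therefore $(\delta,\rho,m+\delta j)$ is a complete invariant, and each class contains two of the solutions in Lemma \ref{lem:VI}. There are $2$, $4$ or $6$ pairs $(\delta,\rho)$, according as $L=2$, $L=4$ or $L\geq8$.
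\end{proof}

\section{Summary of the $2$-power case}\label{sec:summary}

Let $s=1$ and $G\neq Q_4$. Given a structure, let $X$ be the group of maps $G\to\{\pm1\}$ which are homomorphisms for both operations. Its non-trivial elements correspond to the ideals of index $2$, so $X\neq1$. We say that the structure is of the \emph{first kind} if $|X|=4$, of the \emph{second kind} if $X=\{1,\sigma\}$, and of the \emph{third kind} otherwise.

For $n\geq3$, the first kind consists of the structures of \S\ref{sec:klein}, the second is family (IV), and the third comprises (V) and (VI). On $D_2$ there is one structure. On $D_4$ there are four \cite[Table 1]{BF}: the one with $\cdot=\circ$, and three with $N\cong C_4$, one for each choice of the involution of $N$. We define $\cA$ and $\cA^+$ for $D_4$ as before.

Let $E_1,E_2,E_3$ be the numbers of structures of the three kinds. Let $k^+$ and $k^0$ be as in Proposition \ref{prop:klein}, and let $k'$ be the number of classes of the second or third kind. Propositions \ref{prop:klein}, \ref{prop:IV}, \ref{prop:V} and \ref{prop:VI} give Table \ref{table:two}.

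\begin{table}[htb]
\centering
\caption{Structures on quaternion and dihedral $2$-groups}\label{table:two}
\begin{tabular}{|c||c|c|c||c|c|c|}
\hline
Group & $E_1$ & $E_2$ & $E_3$ & $k^+$ & $k^0$ & $k'$\\ \hline
$D_2$ & 0&1&0&0&0&1\\
$D_4$ & 1&1&2&1&1&2\\
$D_8$ & 16&2&12&16&4&4\\
$Q_8$ & 16&2&4&16&4&2\\
$D_{16}$, $Q_{16}$ & 192&4&64&112&8&9\\
$D_{32}$, $Q_{32}$ & 480&8&320&144&8&21\\
$D_{2^n}$, $Q_{2^n}$ $(n\geq6)$ & $14\cdot2^n+32$&$2^{n-2}$&$12\cdot2^n$&144&8&25\\
\hline
\end{tabular}
\end{table}

To name the additive groups, let $SD$ and $\mathrm{Mod}$ denote semidihedral and modular groups, and let $*$ denote a central product. Put
\begin{align*}
T_\eps&=\langle u,a:u^M=a^4=1,\ aua^{-1}=u^{-1+\eps M/2}\rangle,\\
T'_\eps&=\langle u,a:u^M=1,\ a^4=u^{M/2},\ aua^{-1}=u^{-1+(1-\eps)M/2}\rangle.
\end{align*}

\begin{theorem}\label{thm:two}
Let $G$ be quaternion or dihedral of order $2^n$ with $n\geq4$. Then $(\SB(G),\HG(G))$ is $(69,260)$ for $n=4$, it is $(97,808)$ for $n=5$, and it is $(101,\,105\cdot2^{n-2}+32)$ for $n\geq6$. For $n\geq5$ exactly eleven additive groups occur, as shown in Table \ref{table:types}.
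\end{theorem}

\begin{table}[htb]
\centering
\caption{Numbers for each additive group $N$ of order $4M=2^n\geq32$. Here $r'=2$ if $n=5$, and $r'=4$ if $n\geq6$.}\label{table:types}
\begin{tabular}{|c|c|c|c|}
\hline
$N$ & Families & Skew braces & Hopf--Galois structures\\ \hline
$C_{4M}$ & IV & 1 & $M$\\
$C_2\times C_{2M}$ & I, V & 6 & $8M$\\
$\mathrm{Mod}_{4M}$ & I, V & 6 & $8M$\\
$D_{4M}$ & II, III & 10 & $4M+8$\\
$Q_{4M}$ & II, III & 10 & $4M+8$\\
$SD_{4M}$ & II, III & 16 & $8M+16$\\
$C_2\times D_{2M}$ & II, VI & $8+r'$ & $(8+2r')M$\\
$C_2\times Q_{2M}$ & II, VI & $8+r'$ & $(8+2r')M$\\
$C_4*D_{2M}$ & II & 16 & $16M$\\
$T_\eps$ & V, VI & 8 & $16M$\\
$T'_\eps$ & V & 4 & $8M$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
The totals are $(k^++k^0)/2+k'$ and $E_1+E_2+E_3$. For $n\geq5$ we read off $N$ from the presentations.

In (I), $N$ is $C_2\times C_{2M}$ or modular, according as $t=0$ or not. In (II) with $i=1$, it is semidihedral if $bab^{-1}a=z$, and otherwise dihedral or quaternion according to $b^2$. In (II) with $i=0$, it is $\langle a\rangle\times\langle u,b\rangle$ if $t=0$. If instead $t=h$, then $au^{M/4}$ is central and $N\cong C_4*D_{2M}$. In (I) and (II), exactly $2M$ markings give the normalised value of $i$, and all of them give the same solution. So each class there contains $M$ structures.

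In (III), $ab$ has order $2M$. The group is dihedral if $i=j=0$, quaternion if $i=j=h$, and semidihedral otherwise. These cases contribute $6$, $6$, $8$ classes and $8$, $8$, $16$ structures.

In (V), by \eqref{eq:Vi}, the values $\mu=1$, $1+h$, $-1+\eps h$, $-1+(1-\eps)h$ give $C_2\times C_{2M}$, $\mathrm{Mod}_{4M}$, $T_\eps$, $T'_\eps$. They allow $2$, $2$, $4$, $4$ values of $\nu$. In (VI), $N=\langle f\rangle\times\langle g,a\rangle$ if $\delta=0$, with $r'$ classes for each $m$. If $\delta=1$, then $N=\langle g\rangle\rtimes\langle a\rangle\cong T_\eps$, with $4$ classes. The groups $T_\eps$ and $T'_\eps$ are distinct, since only the second has cyclic centre.
\end{proof}

\section{The non $2$-power case}\label{sec:odd}

Now let $s>1$. Given a structure on $G$, let $O$ be the largest normal subgroup of $N$ of odd order. It is invariant, so it is an ideal contained in $S$.

We use a theorem of Monakhov \cite{Mo}: a finite group is soluble if it is the product of two subgroups, each having a cyclic subgroup of index at most $2$. The group $\Gamma=N\rtimes_\lambda G$ is the product of its subgroups $\{(1,g)\}$ and $\{(g,g)\}$, both isomorphic to $G$. So $\Gamma$ and $N$ are soluble.

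\begin{lemma}\label{lem:O}
The subgroup $O$ of $N$ is cyclic.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cyclic}, the chief factors of $\Gamma$ inside $O$ are cyclic, so $\Gamma'$ centralises them. For $g\in O\subseteq G'$ we have $(g,1)=(g,g)(1,g)^{-1}\in\Gamma'$. Hence $O$ is nilpotent. Now apply Lemma \ref{lem:cyclic} to its Sylow subgroups.
\end{proof}

The next proof uses fixed-point free pairs of homomorphisms, as in \cite{BC}.

\begin{lemma}\label{lem:A4}
Suppose $N$ is $A_4$ or $S_4$. Then $G=Q_{12}$ and $N=A_4$. There are $288$ regular actions $Q_{12}\to\Hol(A_4)$, and they give two skew braces.
\end{lemma}
\begin{proof}
Since $\Aut(N)=S_4$, an action is given by $a\mapsto\phi(g)a\psi(g)^{-1}$ for homomorphisms $\phi,\psi:G\to S_4$. These have the same sign if $N=A_4$. If the action is regular, the two kernels meet trivially.

A homomorphism $G\to S_4$ which is non-trivial on $S$ has image $S_3$ and kernel generated by $x^{\circ3}$, and it sends reflections to transpositions. So exactly one of $\phi,\psi$ is of this form, say $\phi$. Then $\psi(z)\neq1$, and $\psi$ is injective on a Sylow $2$-subgroup $P$ of $G$. (If $|G|=12$, use also that $\psi$ has sign $\sigma$.) This excludes $Q_{24}$. If $G$ is dihedral, $\psi$ sends some reflection $y$ to a transposition. Then $\phi(y)$ and $\psi(y)$ are conjugate under $A_4$, so $y$ has a fixed point. Hence $G=Q_{12}$ and $\psi(G)\cong C_4$.

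Conversely, every such pair is regular, since both the images and the kernels meet trivially. There are $24$ choices for $\phi$ and $6$ for $\psi$, and the two may be interchanged, giving $288$ actions. The group $S_4$ is transitive on the choices for $\phi$. Combining an inner automorphism of $G$ with the inverse conjugation in $\phi(G)$ fixes $\phi$, and $\phi(G)$ is transitive on the six $4$-cycles. So we obtain two skew braces, distinguished by whether $\lambda$ is trivial on $S$.
\end{proof}

\begin{prop}\label{prop:exceptional}
Structures with $O\neq S$ exist only when $G=Q_{4s}$ and $3\mid s$. There are then $4s$ of them, forming two $\Aut(G)$-orbits. Their additive group is the non-abelian group $(C_2\times C_2)\rtimes C_s$.
\end{prop}
\begin{proof}
We first show that $G/O=Q_{12}$ and $N/O=A_4$. For this we may assume $O=1$. Let $A$ be the largest normal $2$-subgroup of $N$, with Frattini subgroup $\Phi$, and let $V=A/\Phi\cong\F_2^d$. As $N$ is soluble and $O=1$, the group $N/A$ acts faithfully on $V$ \cite[Theorem 6.3.4]{Go}. In particular $d\geq2$.

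Let $g$ generate the subgroup $A\cap C$ of $G$, and take $1\neq t\in S$. Write $c_a$ for conjugation by $a$ in $N$. The maps $a\mapsto\lambda_a$ and $a\mapsto c_a\lambda_a$ give homomorphisms $G\to\GL(V)$. They agree at $g$, but not at $t$, since $t\notin A$. As $g\circ t=t\circ g$, the $2$-element $\lambda_g$ commutes with a non-trivial element of odd order in $\GL(V)$.

On the other hand, the cycle of $g$ through the identity of $V$ has length at least $2^{d-1}$. By Lemma \ref{lem:cycle}, $d\leq4$. If $d=4$, then $\lambda_g$ is a single Jordan block, whose centraliser is a $2$-group. If $d=3$, then $\lambda_g\neq1$, but $\GL_3(\F_2)$ has no element of order $6$ or $14$. So $d=2$ and $\lambda_g=1$ on $V$.

The cycle therefore has length $2$. It follows that $A\not\subseteq C$ and that $\Phi$ is generated by $g^{\circ2}$. Thus $\Phi$ is an ideal, and $N/\Phi$ is $A_4$ or $S_4$. By Lemma \ref{lem:A4}, $G/\Phi=Q_{12}$. This forces $\Phi=1$, since otherwise $G/\Phi$ is dihedral.

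We return to general $O$, now of index $3$ in $S$. The conjugation character of $O$ factors through $A_4/A_4'$. It is $\lambda$-invariant, while a reflection inverts $A_4/A_4'$. Hence $O$ is central. So $N$ has a characteristic subgroup $V\cong C_2\times C_2$, and $N/V$ is abelian. As $S$ acts regularly on $N/V$, Lemma \ref{lem:cyclic} shows that $N/V$ is cyclic.

Thus $N$ is the fibre product of $A_4$ and $\Z/s\Z$ over $C_3$. Likewise $\Aut(N)$ and $\Hol(N)$ are fibre products over $\Aut(C_3)$ and $\Hol(C_3)$, and $|\Aut(N)|=12\varphi(s)$. A regular action on $N$ is the same as a pair of actions agreeing on $C_3$: a regular action of $G/O$ on $A_4$, and an affine action of $G$ on $\Z/s\Z$ in which $S$ is regular.

In the second action, $S$ acts by translations and a chosen reflection acts as $v\mapsto c-v$. So there are $s\varphi(s)$ such actions, of which $s\varphi(s)/6$ induce a given one on $C_3$. The number of structures is therefore
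\[ 288\cdot\frac{s\varphi(s)}{6}\cdot\frac1{12\varphi(s)}=4s. \]
The automorphisms of $G$ which are trivial on $G/O$ permute these $s\varphi(s)/6$ actions transitively. All automorphisms of $G/O$ and of $A_4$ lift to $G$ and $N$. So there are two orbits, by Lemma \ref{lem:A4}.
\end{proof}

It remains to treat $O=S$. The reduction below is in the spirit of \cite[\S12]{BF} and \cite{CGRV}, where $N$ is abelian. Fix a Sylow $2$-subgroup $P$ of $G$ and identify it with $G/S$. Let $\cA$ be the group of automorphisms of $P$ preserving $\sigma$, and let $s_p$ be the $p$-part of $s$.

\begin{definition}
A \emph{datum} is a structure on $P$ together with a pair $(\mu_p,\theta_p)$ for each prime $p\mid s$. Here $\mu_p:P\to(\Z/s_p\Z)^\times$ is a homomorphism for both operations, and $\theta_p\in\{1,\mu_p\}$.
\end{definition}

\begin{theorem}\label{thm:reduction}
A structure on $G$ with $O=S$ determines a datum, consisting of the quotient by $S$ and the $p$-components of the characters $\mu,\theta$ of Lemma \ref{lem:theta} for $A=S$. Each datum arises from exactly $\prod_{p:\,\mu_p\neq\sigma}s_p$ structures. Two structures give isomorphic skew braces if and only if their data lie in the same $\cA$-orbit.
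\end{theorem}
\begin{proof}
We first find a Sylow $2$-subgroup common to $G$ and $N$; this is a case of Truman's Sylow theorem \cite{Tr}. The $2$-group $\lambda(P)$ stabilises some Sylow $2$-subgroup $Q$ of $N$. Then $P$ permutes the $s$ cosets $aQ$, so it fixes one, and this coset equals $P\circ a$. Hence $a^{\circ-1}\circ P\circ a=\lambda_a^{-1}(Q)$ is a subgroup for both operations.

The Sylow $2$-subgroups of $G$ are conjugate under $S$. Conjugating a structure by an element of $S$ does not change its quotient, $\mu$ or $\theta$. So we may assume that $P$ is a subgroup of $N$. Then $N=S\rtimes_\mu P$. By \eqref{eq:theta} and $\nu=\theta\mu^{-1}\sigma$, the structure is determined by its restriction to $P$ together with $\mu$ and $\theta$.

For $k\in S$, the map $\lambda_k$ in \eqref{eq:theta} is an automorphism. So $\theta_p-1$ is a crossed homomorphism $(P,\cdot)\to\Z/s_p\Z$ for the action $\mu_p$. As $p$ is odd, $\theta_p-1=c(\mu_p-1)$ for some $c$. Both $\theta_p$ and $\mu_p$ are homomorphisms for $\circ$, and evaluation at $a\circ a$ gives
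\[ c(1-c)(\mu_p(a)-1)^2=0. \]
If $\mu_p(a)\neq1$, then $\mu_p(a)-1$ is a unit, because $\mu_p(a)$ has $2$-power order. Hence $\mu_p=1$ or $c\in\{0,1\}$. In all cases $\theta_p\in\{1,\mu_p\}$.

Conversely, given a datum, put $N=S\rtimes_\mu P$ and $\nu=\theta\mu^{-1}\sigma$. Let $g\in P$ act by $ka\mapsto gk^{\nu(g)}\lambda_g(a)$. Let the Sylow $p$-subgroup of $S$ act by left multiplication if $\theta_p=1$, and by right multiplication otherwise. Conjugation by $g$ raises left multiplications to the power $\mu_p(g)\nu_p(g)$, and right multiplications to the power $\nu_p(g)$. In each case the relevant exponent is $\sigma(g)$. We thus have a transitive, hence regular, action of $G$ with the given datum.

So the structures with a given datum form one orbit under conjugation by $S$, and exactly one of them has $P$ as a subgroup of $N$. An element $k\in S$ fixes this structure if and only if
\[ k\circ P\circ k^{\circ-1}=\{k^{\theta(a)(1-\sigma(a))}a:a\in P\} \]
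is a subgroup of $N$. Write $k_p\in\Z/s_p\Z$ for the components of $k$. The condition is that each function $\theta_p(1-\sigma)k_p$ be a constant multiple of $\mu_p-1$. This holds for all $k_p$ if $\mu_p=\sigma$. If it holds with $k_p\neq0$, then comparing zeros gives $\ker\mu_p=\ker\sigma$, so $\mu_p=\sigma$. The orbit therefore has the stated size.

Finally, $\Aut(G)$ preserves $S$ and its centraliser $C$. It acts on data through the natural map $\Aut(G)\to\cA$, which is onto.
\end{proof}

\section{Final statement about skew braces}

Sections \ref{sec:klein}--\ref{sec:nonideal}, Proposition \ref{prop:exceptional} and Theorem \ref{thm:reduction} construct every skew brace in Problem \ref{problem} and decide when two are isomorphic. We now count them. Let $\omega$ be the number of primes dividing $s$, and $\omega_1$ the number of these which are congruent to $1$ modulo $4$. Put $\eta=1$ if $3\mid s$, and $\eta=0$ otherwise.

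\begin{theorem}\label{thm:braces}
Let $G$ be a generalised quaternion or dihedral group of order $2^ns$ with $s$ odd, other than $D_4$ and $Q_8$. The number of isomorphism classes of skew braces with multiplicative group $G$ is
\[
\SB(G)=\begin{cases}
3^\omega&\text{if } G=D_{2s};\\
\frac12(7^\omega+5\cdot3^\omega)&\text{if } G=D_{4s};\\
\frac12(7^{\omega_1}3^{\omega-\omega_1}+3^{\omega+1})+2\eta&\text{if } G=Q_{4s};\\
8\cdot7^\omega+6\cdot3^\omega&\text{if } G=D_{8s};\\
8\cdot7^\omega+4\cdot3^\omega&\text{if } G=Q_{8s};\\
56\cdot7^\omega+13\cdot3^\omega&\text{if } n=4;\\
72\cdot7^\omega+25\cdot3^\omega&\text{if } n=5;\\
72\cdot7^\omega+29\cdot3^\omega&\text{if } n\geq6.
\end{cases}
\]
\end{theorem}

The two omitted groups have automorphisms which move $C$. They are covered by the known classifications in orders $4$ and $8$; see \cite{NZ}.

\begin{proof}
By Theorem \ref{thm:reduction} and Proposition \ref{prop:exceptional}, we must count $\cA$-orbits of data, and add $2\eta$ when $G=Q_{4s}$. This is valid for $s=1$ too, as then $\cA=\Aut(G)$.

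Suppose $P\neq Q_4$. Then $P/P'$ has exponent $2$, so $\mu_p$ runs through the group $X$ of \S\ref{sec:summary}. There are $2|X|-1$ choices for $(\mu_p,\theta_p)$. For a structure of the first kind, $\cA^+$ fixes all seven choices, and the swap fixes the three with $\mu_p\in\{1,\sigma\}$. So the corresponding data form $k^+7^\omega$ orbits under $\cA^+$, of which $k^03^\omega$ are fixed by the swap. For a structure of another kind, its stabiliser fixes all three choices. Hence
\[ \SB(G)=\tfrac12(k^+7^\omega+k^03^\omega)+k'3^\omega, \]
and we insert the values for $P$ from Table \ref{table:two}.

If $P=Q_4$, there are two structures on $P$ \cite[Table 1]{BF}, and $\cA$ is generated by inversion. The structure with additive group $C_2\times C_2$ has $\mu_p\in\{1,\sigma\}$, and contributes $3^\omega$. For the structure with $\cdot=\circ$, the character $\mu_p$ is arbitrary. This gives seven choices if $p\equiv1\pmod4$ and three otherwise, and inversion fixes three in either case. Its contribution is $\frac12(7^{\omega_1}3^{\omega-\omega_1}+3^\omega)$.
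\end{proof}

\section{Final statement about Hopf--Galois structures}

With $p$ running over the primes dividing $s$, put
\begin{gather*}
\Pi_1=\prod_p(5s_p+2),\qquad\Pi_2=\prod_p(s_p+2),\qquad\Pi_3=3^\omega s,\\
\Pi'=\prod_{p\equiv1\ (4)}(5s_p+2)\prod_{p\equiv3\ (4)}(s_p+2).
\end{gather*}

\begin{theorem}\label{thm:HGS}
Let $G$ be a generalised quaternion or dihedral group of order $2^ns$ with $s$ odd. The total number of Hopf--Galois structures on a Galois extension with group $G$ is
\[
\HG(G)=\begin{cases}
\Pi_2&\text{if } G=D_{2s};\\
\Pi_1+\Pi_2+2\Pi_3&\text{if } G=D_{4s};\\
\Pi'+\Pi_2+4\eta s&\text{if } G=Q_{4s};\\
16\Pi_1+2\Pi_2+12\Pi_3&\text{if } G=D_{8s};\\
16\Pi_1+2\Pi_2+4\Pi_3&\text{if } G=Q_{8s};\\
192\Pi_1+4\Pi_2+64\Pi_3&\text{if } n=4;\\
480\Pi_1+8\Pi_2+320\Pi_3&\text{if } n=5;\\
(14\cdot2^n+32)\Pi_1+2^{n-2}\Pi_2+12\cdot2^n\,\Pi_3&\text{if } n\geq6.
\end{cases}
\]
\end{theorem}
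\begin{proof}
In Theorem \ref{thm:reduction}, a pair $(\mu_p,\theta_p)$ has weight $1$ if $\mu_p=\sigma$, and weight $s_p$ otherwise. If $P\neq Q_4$, the weights at $p$ sum to $5s_p+2$, $s_p+2$ or $3s_p$ for a structure of the first, second or third kind. So
\[ \HG(G)=E_1\Pi_1+E_2\Pi_2+E_3\Pi_3, \]
with the values for $P$ from Table \ref{table:two}. If $P=Q_4$, the two structures on $P$ contribute $\Pi'$ and $\Pi_2$, and Proposition \ref{prop:exceptional} contributes $4\eta s$.
\end{proof}

\begin{remark}
The formulae can be compared with earlier work. The two abelian rows of Table \ref{table:types} agree with \cite{BF}. For dihedral $G$, the row $N=D_{4M}$ agrees with \cite{Ko20,KT26}. For order $16$, our families contain $9$ quaternion and $7$ dihedral braces, giving $52$ and $36$ Hopf--Galois structures, as was found by computer in \cite{BF}. For $Q_{12}$, $D_{12}$, $Q_{24}$ and $D_{24}$, Theorem \ref{thm:HGS} gives $22$, $40$, $318$ and $390$. These are the corresponding row sums in the computed tables of \cite{Ko19}.
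\end{remark}

\end{document}
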